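# An elementary proof of the Cartan determinant conjecture for representation-finite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be an Artin algebra of global dimension at most two. We show by a short induction that every corner $e\Lambda e$ of finite global dimension has Cartan determinant one. It follows that the Cartan determinant conjecture holds for the endomorphism algebra of every module over a representation-finite Artin algebra. This contains the theorems of Enomoto and of Chen–Guo. The proof uses only projective covers and the long exact Ext sequence.

## 1. Introduction

Algebras are Artin algebras, and modules are finitely generated right modules. Let $P_1,\dots,P_n$ be the indecomposable projective modules of an algebra $A$, up to isomorphism, and let $S_1,\dots,S_n$ be their simple tops. The *Cartan matrix* of $A$ is the matrix of composition multiplicities
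$$C(A)=\big([P_j:S_i]\big)_{i,j}.$$
It is Morita invariant. For a basic algebra over an algebraically closed field $k$, it is the transpose of the matrix $(\dim_k e_iAe_j)$ used in [En].

If $\operatorname{gl.dim}A<\infty$, then $\det C(A)=\pm1$ [Ei]. The Cartan determinant conjecture asserts that the sign is positive.

### Previous results

Zacharia [Z] proved the conjecture for global dimension at most two. Wilson [W] proved it for positively graded algebras whose radical is the part of positive degree. For representation-finite algebras I know of two proofs, and both reduce to the graded case.

* **Enomoto** [En, Theorem A] proved the conjecture for representation-finite algebras $A$ over an algebraically closed field $k$. He also proved it for $\operatorname{End}_A(M)$, provided that $\operatorname{gl.dim}A<\infty$ or $\operatorname{char}k\ne2$ [En, Theorem B]. His proof uses the structure theory of Bautista–Gabriel–Roiter–Salmerón [BGRS], Lenzing's no-loop theorem [L], and Wilson's theorem.

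* **Chen and Guo** [CG] extended Theorem A to Artin algebras without using [BGRS]. They build a graded algebra from the radical filtration of the Auslander algebra, using Iyama's radical-layer and realization theorems for $\tau$-categories. They show that it has finite global dimension using the stable Auslander–Reiten theory of Iyama–Nakaoka–Palu, and then apply the graded argument.

### What is new

We give a direct proof of the following stronger statements.

**Theorem 1.** *Let $\Lambda$ be an Artin algebra with $\operatorname{gl.dim}\Lambda\le2$, and let $e\in\Lambda$ be a nonzero idempotent. If $\operatorname{gl.dim}e\Lambda e<\infty$, then $\det C(e\Lambda e)=1$.*

**Theorem 2.** *Let $A$ be a representation-finite Artin algebra and $M$ a nonzero $A$-module. If $\operatorname{gl.dim}\operatorname{End}_A(M)<\infty$, then*
$$\det C(\operatorname{End}_A(M))=1.$$
*In particular, if $\operatorname{gl.dim}A<\infty$, then $\det C(A)=1$.*

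Theorem 2 contains Theorems A and B of [En] and the theorem of [CG]. It removes from Theorem B both the algebraically closed field and the hypothesis "$\operatorname{gl.dim}A<\infty$ or $\operatorname{char}k\neq2$". The same proof gives the conjecture for torsionless-finite algebras (Corollary 4).

The proof needs no grading, no Auslander–Reiten theory, and none of the results quoted above. We enlarge the corner by one vertex at a time, keeping its global dimension finite and its Cartan determinant unchanged, until we reach $\Lambda$. So all corners of finite global dimension have the same determinant, and the empty corner has determinant one.

## 2. Notation

Let $\Lambda$ be an Artin algebra. Choose orthogonal primitive idempotents $e_1,\dots,e_n$ such that the modules $P_i=e_i\Lambda$ represent the isomorphism classes of indecomposable projectives. Let $S_i$ be the top of $P_i$. For $J\subseteq\{1,\dots,n\}$ put
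$$e_J=\sum_{j\in J}e_j,\qquad \Lambda_J=e_J\Lambda e_J,\qquad C_J=\big([P_j:S_i]\big)_{i,j\in J}.$$
Every corner $e\Lambda e$ is Morita equivalent to some $\Lambda_J$.

The functor $V\mapsto Ve_J$ from $\Lambda$-modules to $\Lambda_J$-modules is exact, and it kills $S_i$ for $i\notin J$. The modules $P_je_J$ with $j\in J$ are the indecomposable projective $\Lambda_J$-modules. Since $\operatorname{rad}\Lambda_J=e_J(\operatorname{rad}\Lambda)e_J$, the module $P_je_J$ has radical $(\operatorname{rad}P_j)e_J$ and simple top $S_je_J$. Hence
$$C(\Lambda_J)=C_J.$$

Call $J$ *good* if $\operatorname{gl.dim}\Lambda_J<\infty$. The empty set is good, and $\det C_\varnothing=1$. Call a $\Lambda$-module *$J$-projective* if it is a direct sum, possibly zero, of copies of the $P_j$ with $j\in J$.

## 3. Adding one vertex

**Lemma 3.** *Suppose $\operatorname{gl.dim}\Lambda\le2$, and let $J\subsetneq\{1,\dots,n\}$ be good, possibly empty. Then there is $x\notin J$ such that $J'=J\cup\{x\}$ is good and $\det C_{J'}=\det C_J$.*

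*Proof.* Write $e=e_J$. For a $\Lambda$-module $V$, let $\pi V\to Ve\Lambda$ be a projective cover, let $\omega V$ be its kernel, and put $\overline V=V/Ve\Lambda$. Then $\pi V$ is $J$-projective, $\overline Ve=0$, and we have an exact sequence
$$0\to\omega V\to\pi V\to V\to\overline V\to0. \tag{1}$$

Multiply (1) by $e$. Since $(\omega V)e\subseteq(\operatorname{rad}\pi V)e=\operatorname{rad}((\pi V)e)$, we obtain a projective cover $(\pi V)e\to Ve$ with kernel $(\omega V)e$. Thus $(\omega^mV)e$ is the $m$-th syzygy of $Ve$ over $\Lambda_J$. It vanishes for large $m$, because $J$ is good. Moreover, $We=0$ implies $\omega W=0$. Therefore, for every $V$,
$$\omega^mV=0\quad\text{for all large } m. \tag{2}$$

Call a $\Lambda$-module $N$ *special* if
$$Ne=0\qquad\text{and}\qquad \operatorname{Ext}^1_\Lambda(N,S_i)=\operatorname{Ext}^2_\Lambda(N,S_i)=0\quad\text{for all } i\notin J.$$
The Ext condition says exactly that $Q_1$ and $Q_2$ are $J$-projective in the minimal projective resolution
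$$0\to Q_2\to Q_1\to Q_0\to N\to0. \tag{3}$$

**Step 1. There is a nonzero special module.**

If $Q$ is projective, then so is $\omega Q$, by (1) and $\operatorname{gl.dim}\Lambda\le2$. Hence $\Lambda,\omega\Lambda,\omega^2\Lambda,\dots$ are all projective. The first of them is not $J$-projective, and by (2) they are eventually zero. So one of them, say $Q$, is not $J$-projective while $\omega Q$ is $J$-projective.

For $V=Q$, the sequence (1) is a projective resolution of $\overline Q$ whose terms in degrees one and two are $J$-projective. Hence $\overline Q$ is special. It is nonzero because $Q$ maps onto some $S_i$ with $i\notin J$.

**Step 2. Let $N$ be a nonzero special module of least length. Then in (3) we have $Q_0\cong P_x$ for some $x\notin J$, and $[N:S_x]=1$.**

Let $f$ be a nonzero endomorphism of $N$, and let $i\notin J$. For every submodule $U\subseteq N$, the exact sequence
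$$0=\operatorname{Ext}^2(N,S_i)\to\operatorname{Ext}^2(U,S_i)\to\operatorname{Ext}^3(N/U,S_i)=0$$
gives $\operatorname{Ext}^2(U,S_i)=0$. This applies to both $\ker f$ and $\operatorname{im}f$. The exact sequence
$$0=\operatorname{Ext}^1(N,S_i)\to\operatorname{Ext}^1(\ker f,S_i)\to\operatorname{Ext}^2(\operatorname{im}f,S_i)=0$$
now shows that $\ker f$ is special. It is shorter than $N$, so it is zero. Thus every nonzero endomorphism of $N$ is bijective.

Since $Q_1$ is $J$-projective and $Ne=0$, we have $\operatorname{Hom}(Q_1,N)=0$. So every map $Q_0\to N$ is the projective cover followed by an endomorphism of $N$, and is therefore zero or surjective.

Let $P_x$ be an indecomposable summand of $Q_0$. Composing with the projection $Q_0\to P_x$, we see that every map $P_x\to N$ is also zero or surjective. The projective cover is nonzero on $P_x$, so $P_x$ maps onto $N$ and $Q_0\cong P_x$. Also $\operatorname{Hom}(P_x,\operatorname{rad}N)=0$, so $[N:S_x]=1$. Finally, $x\notin J$ because $Ne=0$.

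Fix this $N$ and $x$, and put $J'=J\cup\{x\}$ and $e'=e_{J'}$.

**Step 3. $\det C_{J'}=\det C_J$.**

For $i\in J'$, the resolution (3) gives
$$[P_x:S_i]-[Q_1:S_i]+[Q_2:S_i]=[N:S_i]=\delta_{ix}.$$
Here $Q_1$ and $Q_2$ are $J$-projective. So adding a suitable combination of the columns indexed by $J$ turns column $x$ of $C_{J'}$ into the $x$-th unit vector. Expanding along this column gives the claim.

**Step 4. $J'$ is good.**

By Step 2, $Ne'$ is the simple $\Lambda_{J'}$-module $T=S_xe'$. Multiplying (3) by $e'$ gives a finite projective resolution of $T$.

Let $V$ be any $\Lambda$-module, and multiply (1) by $e'$. The module $(\pi V)e'$ is projective. Since $\overline Ve=0$, all composition factors of $\overline Ve'$ are isomorphic to $T$, so $\overline Ve'$ has finite projective dimension. Hence $Ve'$ has finite projective dimension whenever $(\omega V)e'$ does.

By (2) and induction, $Ve'$ has finite projective dimension for every $V$. In particular, this holds for all the simple $\Lambda_{J'}$-modules $S_ie'$ with $i\in J'$. So $J'$ is good. ∎

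## 4. Proofs of the theorems

**Proof of Theorem 1.** Repeated use of Lemma 3 gives $\det C_J=\det C(\Lambda)$ for every good set $J$. The empty set is good, so this common value is $\det C_\varnothing=1$. ∎

**Proof of Theorem 2.** Let $X_1,\dots,X_s$ represent the indecomposable $A$-modules, and put
$$G=M\oplus X_1\oplus\dots\oplus X_s,\qquad \Lambda=\operatorname{End}_A(G).$$
Then $\operatorname{End}_A(M)\cong e\Lambda e$, where $e$ is the projection onto $M$. By Theorem 1, it suffices to show that $\operatorname{gl.dim}\Lambda\le2$. We recall Auslander's argument for this [A].

Write $\operatorname{add}G$ for the category of summands of finite direct sums of copies of $G$. The functor $\operatorname{Hom}_A(G,-)$ is an equivalence from $\operatorname{add}G$ to the projective $\Lambda$-modules. So every $\Lambda$-module $V$ is the cokernel of $\operatorname{Hom}_A(G,g)$ for some $g\colon G_1\to G_0$ in $\operatorname{add}G$. Since $\ker g\in\operatorname{add}G$, the exact sequence
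$$0\to\operatorname{Hom}_A(G,\ker g)\to\operatorname{Hom}_A(G,G_1)\to\operatorname{Hom}_A(G,G_0)\to V\to0$$
is a projective resolution. Thus $\operatorname{gl.dim}\Lambda\le 2$.

The last assertion of the theorem is the case $M=A$. ∎

Representation-finiteness was used only to find a module $G$, having $M$ as a summand, such that $\operatorname{add}G$ is closed under kernels. This gives a further result. Recall that $A$ is *torsionless-finite* if, up to isomorphism, only finitely many indecomposable modules embed in projective modules. Many representation-infinite algebras have this property; see [R].

**Corollary 4.** *Let $M$ be a nonzero module over an Artin algebra $A$. Suppose that, up to isomorphism, only finitely many indecomposable modules embed in finite direct sums of copies of $M$. If $\operatorname{gl.dim}\operatorname{End}_A(M)<\infty$, then $\det C(\operatorname{End}_A(M))=1$. In particular, the Cartan determinant conjecture holds for torsionless-finite Artin algebras.*

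*Proof.* Take these indecomposables as $X_1,\dots,X_s$ in the preceding proof. Then $\operatorname{add}G$ consists of all modules that embed in some $M^r$, so it is closed under kernels. The rest of the proof is unchanged. ∎

## 5. Remarks

**Why an argument beyond Zacharia's theorem is needed.** The case $e=1$ of Theorem 1 is the theorem of [Z]. As Enomoto points out, the Cartan determinant of an Auslander algebra does not determine the principal minors of its Cartan matrix. These minors can even be negative. The radical-square-zero algebra with quiver $1\rightleftarrows2\rightleftarrows3$ is representation-finite, so it is a corner of an algebra of global dimension two, yet its Cartan determinant is
$$\det\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}=-1.$$
Finite global dimension of the corner is what excludes this, through (2).

**Origin of the ideas.** Comparing Cartan determinants across a single vertex, as in Step 3, is Zacharia's reduction [Z]; see also [BFVZ]. Step 4 is a special case of [IP, Proposition 4.3], proved directly here. Resolving modules by summands of $e\Lambda$, as in (1), is a standard device; see [APT]. For $J=\varnothing$ the special modules are the projectives, and Step 2 becomes the classical choice of a smallest projective in global dimension two [Z, DR]. The new ingredient is Steps 1 and 2 for arbitrary good $J$: they show that a suitable vertex can always be *added* to a proper corner of finite global dimension.
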